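# Transfer entropy computation at the optimal rate using the Perron-Frobenius operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the transfer entropy between binned time series can be computed from one orbit of an unknown expanding map. Our estimator starts from the invariant density of a fitted Perron-Frobenius (transfer) operator and corrects it with a smoothed average of the prediction errors. For $N$ noise-free observations of a map with $r$ derivatives in dimension $d$, and smooth bins, the error is $\min\{N^{-1/2},N^{-(r-1)(1/d+1/(2r))}\}$ up to logarithms. We prove that no estimator does better near any nondegenerate smooth system. The $N^{-1/2}$ rate of the grid and visitation frequency estimators can therefore be improved by a power of $N$ exactly when $d<2r(r-1)$. We also find the optimal rate under weak dynamical and measurement noise, and the noise level at which the advantage disappears. Without measurement noise, the same rates hold for ordinary rectangular bins whenever $r(r-2)\le d$.

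## I. Introduction

In neuroscience, climate research and other fields, the direction of a coupling often has to be inferred from a short record. Transfer entropy (TE) [1,2] is a common tool for this task. Diego, Haaga and Hannisdal [3] proposed to compute it from the invariant distribution of a transfer operator fitted to the data, building on Froyland [4]. Bollt [5] had used the operator for a related purpose. The simulations in [3] indicate that a piecewise linear fit of the map helps when data are sparse, but no error bound is given there.

The available error bounds for TE concern symbolic data. For finite-alphabet Markov chains the optimal rate is $N^{-1/2}$ [6,7], and concentration inequalities have recently been obtained for chains with unbounded memory [8]. On the dynamical side, Fernando and Zou [9] fitted one-dimensional expanding maps by splines in order to bootstrap time averages. Huang *et al.* [10] proved convergence of regularized Ulam operators and analyzed the sampling error of the transition matrix. Weighted sums over reference orbits have been studied numerically [11], whereas tapered time averages show no gain in rate on chaotic orbits [12]. These works do not determine how much can be gained from the fact that the data come from a smooth map.

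Here we answer this question for uniformly expanding maps, with upper and lower bounds that agree up to logarithms. Our estimator draws on several known ideas: averaging the residual of an approximation [13], one-step correction with sample splitting [14], variance reduction through the Poisson equation [15], and extrapolation in the measurement noise [16]. What is new is the smoothing of the correction at a scale *below* the spacing of noise-free data, the resulting rate, and the proof that this rate is optimal.

We first define the TE and the estimator, then give an example and the error bounds. The proofs of the theorems are in the appendices.

## II. Transfer entropy

Let $Z_n$ be a stationary process on the torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, with $d\ge2$. Its coordinates are grouped into variables $X$, $Y$ and possibly others. A binning is a finite family of functions $w_a\ge0$ with $\sum_a w_a=1$, formed as a product of binnings of the separate variables. The state $z$ receives the symbol $a$ with probability $w_a(z)$. We call the bins *sharp* if the $w_a$ are characteristic functions of rectangles, as in [3], and *smooth* if they are $C^\infty$. Soft assignments of this kind are used in [10,17].

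Fix a history length $k\ge1$. The word $i=(i_0,\dots,i_k)$ has probability

$$p_i=\mathbb E\,\Pi_i(Z_0,\dots,Z_k),\qquad \Pi_i(z_0,\dots,z_k)=\prod_{j=0}^k w_{i_j}(z_j).\tag{1}$$

Write $X^+$ for the last symbol of $X$, and $X^-,Y^-$ for the preceding $k$ symbols of $X$ and $Y$. In terms of Shannon entropies,

$$TE_{Y\to X}=H(X^+,X^-)+H(X^-,Y^-)-H(X^-)-H(X^+,X^-,Y^-).\tag{2}$$

Throughout, $T=F(p)$ denotes any fixed linear combination of entropies of marginals of $p$. This includes the TE, the asymmetry $TE_{X\to Y}-TE_{Y\to X}$, and the conditional TE.

## III. Measure theoretic entropies for expanding maps

### A. Dynamics and invariant measures

For $r>0$, we write $C^r$ for the functions whose derivatives of order $\lceil r\rceil-1$ are Hölder continuous with exponent $r-\lceil r\rceil+1$. Fix $r>1$, $\lambda>1$ and $L$. Let $\mathcal E=\mathcal E(r,L,\lambda)$ be the class of maps $\psi:\mathbb T^d\to\mathbb T^d$ such that

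$$\|D\psi\|_{C^{r-1}}\le L,\qquad |D\psi(z)u|\ge\lambda|u|\quad\text{for all }z,u.$$

We observe $W_0,\dots,W_N$, where

$$Z_{n+1}=\psi(Z_n)+\sigma\xi_n,\qquad W_n=Z_n+\epsilon\eta_n\pmod 1.\tag{3}$$

The $\xi_n,\eta_n$ are independent standard Gaussian vectors, and $\psi\in\mathcal E$ is unknown. The dynamical noise level $\sigma$ and the measurement noise level $\epsilon$ are known and may vanish. We assume $\sigma,\epsilon\le N^{-\gamma}$ for some fixed, arbitrarily small $\gamma>0$.

Let $\mathcal U_\psi f(z)=\mathbb E f(\psi(z)+\sigma\xi)$. The transfer operator $\mathcal P_\psi$ is its adjoint with respect to volume. It has a unique invariant density $\rho_\psi$ (appendix A), from which $Z_0$ is drawn. Equation (1) becomes

$$p_i(\psi)=\int f_i^\psi\rho_\psi,\qquad f_i^\psi=w_{i_0}\,\mathcal U_\psi\big(w_{i_1}\cdots\mathcal U_\psi w_{i_k}\big).\tag{4}$$

The target is $T(\psi)=F(p(\psi))$, so it refers to the states free of measurement noise. We use the notation

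$$\tau=\sigma+\epsilon+N^{-r/d},\qquad R=\min\Big\{N^{-1/2},\ \big(\tau/\sqrt N\big)^{1-1/r}\Big\}.\tag{5}$$

We also put $\Lambda=\log N$ and $g=\lceil A\Lambda\rceil$, where the constant $A$ is fixed in appendix A. The letters $c,C$ denote positive constants independent of $N,\sigma,\epsilon$ and $\psi\in\mathcal E$. All bounds are for sufficiently large $N$.

### B. Estimation of the transfer operator

Take a cubic lattice of spacing $\delta\asymp\tau^{1/r}\Lambda^2$. For each node, collect the pairs $(W_n,W_{n+1})$ with $n\ge N/2$ and with $W_n$ in the cube of side $2\delta$ centered at the node. In local coordinates, fit a polynomial of degree less than $r$ that minimizes the largest residual. Join the polynomials with a smooth partition of unity at scale $\delta$, and call the resulting map $S$. For $r=2$ the fits are linear, as in the triangulation estimator of [3].

With high probability $S$ lies in $\mathcal E'=\mathcal E(r,L',(1+\lambda)/2)$ for a fixed $L'$ (appendix B). If it does not, or if the fit is undefined, replace it by a fixed member of $\mathcal E'$. The fitted transfer operator is $\mathcal P_S$.

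It matters that the *later* observations are used for the fit. Without noise the past determines the future, whereas the past is still random given the future.

### C. Computation of TE

Sharp bins are first mollified at scale $N^{-r}$, which changes $p_i$ by $O(N^{-r})$. Fix a word $i$, write $f=f_i^S$, and define

$$G=\sum_{j=0}^{g-1}\mathcal U_S^jf,\qquad h=\big(\tau/\sqrt N\big)^{1/r},\qquad G_h=K_hG.$$

Here $K_h$ is convolution at scale $h$ with a smooth, even, compactly supported kernel of integral one whose moments of orders $1,\dots,\lceil r\rceil$ vanish. The correction is

$$\Phi(z_0,\dots,z_k)=\Pi_i(z_0,\dots,z_k)-f(z_0)+G_h(z_1)-\mathcal U_SG_h(z_0).\tag{6}$$

Both differences in (6) compare an observed value with its prediction by $S$.

To remove the bias caused by measurement noise, fix an integer $\nu$ with $2\nu\ge\max\{r,1/\gamma\}$ and set

$$\mathcal A\Phi(\mathbf z)=\sum_{l=1}^{\nu}(-1)^{l-1}\binom{\nu}{l}\,\mathbb E\,\Phi\big(\mathbf z+\epsilon\sqrt{l-1}\,\boldsymbol\eta\big),$$

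with $\boldsymbol\eta$ standard Gaussian. If $\epsilon=0$, then $\mathcal A\Phi=\Phi$. With $n_0=\lfloor N/3\rfloor$, our estimate is

$$\hat p_i=p_i(S)+\frac1{n_0}\sum_{n<n_0}\mathcal A\Phi(W_n,\dots,W_{n+k}).\tag{7}$$

We use (7) when $\tau\le h$, which is equivalent to $R=h^{r-1}$. When $\tau>h$, we omit $p_i(S)$ and take $\Phi=\Pi_i$. Finally, we clip each $\hat p_i$ and each marginal to $[0,1]$ and set $\hat T=F(\hat p)$.

### D. Comparison with the grid estimator

Consider a $C^\infty$ expanding map $\psi_*$ without noise, for which all marginal probabilities entering $F$ are positive. Let

$$\varphi=\sum_i\partial_iF(p(\psi_*))\,\big(f_i^{\psi_*}-p_i(\psi_*)\big),\qquad V=\lim_{n\to\infty}\frac1n\,\mathbb E\Big(\sum_{j<n}\varphi(Z_j)\Big)^2.\tag{8}$$

The limit exists because correlations decay exponentially (appendix A). We call $\psi_*$ *nondegenerate* if $V>0$. By the central limit theorem for expanding maps [18], the visitation frequency estimator then has an asymptotically Gaussian error of variance $V/N$.

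For fixed sharp bins, the grid estimator of [3] has the same limit law. Indeed, the empirical frequencies are invariant under the empirical transition matrix up to $O(1/N)$, since only the first and last observations are unmatched. That matrix converges to one which is irreducible on the bins of positive measure. Its invariant distribution is therefore within $O(1/N)$ of the frequencies.

## IV. An example dynamical system

Consider the unidirectionally coupled maps

$$x_{n+1}=3x_n,\qquad y_{n+1}=3y_n+x_n-\tfrac14\pmod1.$$

This system preserves volume and expands with $\lambda=2$. Take $k=1$, and assign the symbol $+1$ to $[0,\frac12)$ and $-1$ to $[\frac12,1)$. Let $e_x,e_y,e_y'$ be the symbols of $x_0,y_0,y_1$.

Shifting $x_0$ or $y_0$ by $\frac12$ reverses its own symbol and $e_y'$. Hence the only nontrivial product of symbols with nonzero mean is $e=e_xe_ye_y'$, and its mean can be computed on $[0,\frac12)^2$. There $3y_0$ covers one full period, which contributes nothing, and one half period, which has weight $\frac13$. The sum of two independent uniform variables on $[0,\frac12)$ lies in $[\frac14,\frac34)$ with probability $\frac34$. Thus $\mathbb Ee=\frac13\cdot\frac12=\frac16$, and

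$$P(e_x,e_y,e_y')=\tfrac18\big(1+\tfrac e6\big),\qquad TE_{X\to Y}=\log2-H\big(\tfrac7{12},\tfrac5{12}\big)>0.$$

Since $y_0$ is independent of $(x_0,x_1)$, we have $TE_{Y\to X}=0$. All probabilities entering either TE are positive.

For $TE_{X\to Y}$, and for the asymmetry, $\varphi$ is a nonzero multiple of $e-\frac16$. If $V$ were zero, exponential decay of correlations would give $e-\frac16=u-u\circ\psi_*$ for a real $u\in L^2$ [19]. Then $\exp(\mathrm i\pi u)$ would be an eigenfunction of $\mathcal U_{\psi_*}$ with eigenvalue $-\exp(\mathrm i\pi/6)\neq1$, which contradicts mixing. The system is therefore nondegenerate.

It remains so when the bins are slightly smoothed, because the correlation series for $V$ converges uniformly. Adding uncoupled coordinates gives examples in every dimension $d\ge2$.

## V. Sensitivity of TE to time series length

Our main results are the following two theorems, proved in appendices B and C.

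**Theorem 1.** *For smooth bins,*

$$\sup_{\psi\in\mathcal E}\mathbb E\,|\hat T-T(\psi)|\le C\Lambda^{2r+3}R.$$

*For sharp bins, the same bound holds with $R$ replaced by $R+\sqrt{\tau/N}+\epsilon$.*

**Theorem 2.** *Let the bins be smooth or sharp, let $\psi_*$ be nondegenerate, and let $\mathcal N$ be any fixed $C^r$ neighborhood of $\psi_*$ consisting of expanding maps. For all large $N$, every estimator $\tilde T$ based on $W_0,\dots,W_N$ satisfies*

$$\sup_{\psi\in\mathcal N}P_\psi\big(|\tilde T-T(\psi)|\ge\Lambda^{-r-12}R\big)\ge\tfrac14.$$

The bounds match up to logarithms for smooth bins. They also match for sharp bins when $\epsilon=0$ and $r(r-2)\le d$. In that case $\tau^{r-2}\ge1/N$, which gives $\sqrt{\tau/N}\le R$.

Without noise, $R=N^{-\kappa}$ with

$$\kappa=\max\Big\{\frac12,\ (r-1)\Big(\frac1d+\frac1{2r}\Big)\Big\}.\tag{9}$$

For either kind of bin, an exponent larger than $\frac12$ is attainable if and only if $d<2r(r-1)$. The following exponents are optimal for both kinds.

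| $r$ | $d$ | Grid estimator | Estimator (7) |
|---|---|---|---|
| 2 | 2 | 1/2 | 3/4 |
| 2 | 3 | 1/2 | 7/12 |
| 2 | 4 or more | 1/2 | 1/2 |
| 3 | 3 | 1/2 | 1 |
| 3 | 6 | 1/2 | 2/3 |

The proofs suggest the following interpretation. Structure of the map below the data spacing $N^{-1/d}$ acts like noise of size $N^{-r/d}$, so $\tau$ is the total effective noise. A coherent ripple in the map is invisible if its amplitude is below $\tau/\sqrt N$. Smoothness allows such a ripple to have a wavelength as short as $h$. Expansion then carries its effect to the scale of the bins, where it changes the TE by about its slope, $\tau/(h\sqrt N)$.

## VI. Response to noise

For smooth bins, both kinds of noise enter the rate only through $\sigma+\epsilon$. When $d<2r(r-1)$, equation (5) gives three regimes:

1. If $\sigma+\epsilon\le N^{-r/d}$, the noise does not affect the rate.
2. If $N^{-r/d}\le\sigma+\epsilon\le N^{-1/(2r-2)}$, the optimal rate is $((\sigma+\epsilon)/\sqrt N)^{1-1/r}$.
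3. If $\sigma+\epsilon\ge N^{-1/(2r-2)}$, no estimator improves on $N^{-1/2}$ by more than logarithms.

Smoother maps thus retain the advantage of the transfer operator at higher noise levels.

## VII. Coupling direction and indirect coupling

Let $T$ be the asymmetry, computed with smooth bins. By Markov's inequality, the sign of $\hat T$ is wrong with probability at most $C\Lambda^{2r+3}R/|T|$. Without noise, about $|T|^{-1/\kappa}$ observations therefore suffice, up to logarithms, where an $N^{-1/2}$ error calls for $|T|^{-2}$. For two coupled $C^2$ maps of the circle this is $|T|^{-4/3}$.

The conditional TE, used in [3] to separate direct from indirect coupling, also has the form $F(p)$. Both theorems apply to it, with $d$ the dimension of the whole system.

## VIII. Conclusions

A fitted transfer operator, suitably corrected, yields the TE at a rate that can be polynomially faster than counting visits. We have identified the optimal rate, up to logarithms, as a function of smoothness, dimension and noise.

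The results assume uniform expansion, observation of the full state, fixed bins, and known class parameters and noise levels. They do not cover the logistic and Rössler-Lorenz systems simulated in [3]. They are asymptotic, and they measure the amount of data rather than the computing time. For sharp bins, a gap between the bounds remains when $\sqrt{\tau/N}+\epsilon$ dominates $R$.

## Appendix A: Estimates for expanding maps

Put $\alpha=\min\{r-1,1\}$. The estimates below hold for $\mathcal E'$ as well as $\mathcal E$. The first lemma is classical [18,20], and we recall the argument to show that it is uniform.

**Lemma 1.** *Let $\Psi$ be a composition of $n$ maps $\psi+c_j$, with $\psi\in\mathcal E$ and constant vectors $c_j$. Let $\mathcal L_\Psi$ be its noise-free transfer operator. There is $\vartheta<1$ such that:*

*(a) On each ball of radius $\frac14$, the inverse branches $\zeta$ satisfy $|D\zeta|\le\lambda^{-n}$ and $\sum_\zeta\|\det D\zeta\|_{C^{r-1}}\le C$. Moreover $\mathcal L_\Psi1\ge c$.*

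*(b) If $\int f=0$, then $\|\mathcal L_\Psi f\|_\infty\le C\vartheta^n\|f\|_{C^\alpha}$.*

*(c) If $\psi$ is $C^2$, then $\|\nabla\mathcal L_\Psi f\|_\infty\le C\|\nabla f\|_\infty+C\|D^2\psi\|_\infty\|f\|_\infty$.*

*Proof.* We have $\mathcal L_\Psi f=\sum_\zeta|\det D\zeta|\,f\circ\zeta$ and

$$\log|\det D\zeta|=-\sum_{j=1}^n\log|\det D\psi|\circ\zeta_j,$$

where $\zeta_j$ inverts the last $j$ maps. By the chain rule and induction on the order of differentiation, $\|D\zeta_j\|_{C^{r-1}}$ decays exponentially in $j$. The oscillations, derivatives and Hölder seminorms of the terms are therefore summable. This gives $\|\det D\zeta\|_{C^{r-1}}\le C\inf|\det D\zeta|$, and (a) follows from $\int\mathcal L_\Psi1=1$. The gradient of the sum is at most $C\|D^2\psi\|_\infty$, which gives (c).

For (b), consider the densities whose logarithm has $\alpha$-Hölder constant at most $A_0$. One step lowers this bound to $\lambda^{-\alpha}A_0+C$, which is less than $A_0$ if $A_0$ is large. The image can thus be written as $(1-\vartheta)+\vartheta f_1$, with $f_1$ in the same set and $\vartheta<1$ fixed. Iterating, the images of two such densities differ by $O(\vartheta^n)$. Apply this to $1$ and $1+cf/\|f\|_{C^\alpha}$. ∎

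The operator $\mathcal P_\psi^n$ is an average of operators $\mathcal L_\Psi$. It is therefore uniformly bounded on $L^\infty$, $C^\alpha$ and $C^{r-1}$, and $\rho_\psi=\lim\mathcal P_\psi^n1$ satisfies

$$c\le\rho_\psi\le C,\quad\|\rho_\psi\|_{C^{r-1}}\le C,\quad\Big\|\mathcal P_\psi^nf-\rho_\psi\!\int\! f\Big\|_\infty\le C\vartheta^n\|f\|_{C^\alpha}.\tag{A1}$$

For $C^2$ maps we also have $\|\nabla\rho_\psi\|_\infty\le C\|D^2\psi\|_\infty$. Mollifying at scale $\vartheta^{n/2}$ shows that bounded functions of bounded variation have correlations $O(\vartheta^{n/2})$. We fix $A$ so that $\vartheta^g\le N^{-10(r+d)}$. Note that $R\ge N^{-r}$.

**Lemma 2.** *For either kind of bin, $f_i^\psi$ takes values in $[0,1]$ and has variation at most $C$. Replacing $\sigma$ by zero changes it by $O(\sigma)$ in $L^1$. If $\psi+tu\in\mathcal E$ for $0\le t\le1$, then*

$$\|f_i^{\psi+u}-f_i^\psi\|_1\le C\min\{\|u\|_\infty,\|u\|_{W^{1,1}}\}.$$

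*Proof.* A smooth bin, or a mollified rectangle, satisfies

$$\int|\nabla w|\,|q|\le C\min\{\|q\|_\infty,\|q\|_{W^{1,1}}\}.$$

For rectangles this follows from the trace inequality on the faces, uniformly in the mollification.

Write $f_i^\psi=\mathbb E\prod_jw_{i_j}\circ\Psi_j$, where $\Psi_j$ is the random $j$-step map and $j\le k$. The derivatives of $\Psi_j$ with respect to $z$, $\sigma$ and $t$ are bounded by $C$, $C\sum_{l<j}|\xi_l|$ and $C\sum_{l<j}|u|\circ\Psi_l$, respectively. Differentiate the product and, in the $j$-th term, change variables by $\Psi_j$. This map has boundedly many branches, all uniformly bi-Lipschitz, so the displayed inequality gives the three claims. Sharp bins follow by passing to the limit. ∎

Let $\mathcal F_n$ be generated by $(Z_j,\eta_j)$ for $j\ge n$. For a function $\Phi$, put $\Phi_n=\Phi(W_n,\dots,W_{n+k})$. Let $\langle\Phi\rangle$ be its stationary mean, with the function $\Phi$ held fixed.

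**Lemma 3.** *(a) Every cube $Q$ of side at least $N^{-2}$ satisfies*

$$c\,\mathrm{vol}(Q)\le P(Z_n\in Q\mid\mathcal F_{n+g})\le C\,\mathrm{vol}(Q).$$

*(b) If $\Phi$ is determined by $\mathcal F_{\lceil N/2\rceil}$ and has Lipschitz norm at most $N^{r+1}$, then*

$$\mathbb E\Big[\Big(\frac1{n_0}\sum_{n<n_0}\Phi_n-\langle\Phi\rangle\Big)^2\,\Big|\,\mathcal F_{\lceil N/2\rceil}\Big]\le\frac{Cg}N\langle\Phi^2\rangle+N^{-2r}.$$

*(c) For $j\ge1$ and $t>0$, $P(|Z_{n+j}-Z_n|\le t)\le Ct^d$.*

*Proof.* The reversed process is Markov, and with $\rho=\rho_\psi$,

$$\mathbb E[f(Z_n)\mid\mathcal F_{n+j}]=\big(\mathcal P_\psi^j(f\rho)/\rho\big)(Z_{n+j}).$$

Applying (A1) to Lipschitz upper and lower approximations of the characteristic function of $Q$ proves (a).

For (b), average over the measurement noise and then integrate out $Z_n,\dots,Z_{n+k-1}$ in turn. Each step is bounded on $C^\alpha$. By (A1),

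$$|\mathbb E[\Phi_n\mid\mathcal F_{n+k+g}]-\langle\Phi\rangle|\le C\vartheta^g\|\Phi\|_{\rm Lip},$$

and likewise for $\Phi^2$. Now expand the square. Terms with $|n-n'|\ge k+g$ are $O(\vartheta^gN^{2r+2})$. Each of the other $O(gN)$ terms is at most $\langle\Phi^2\rangle+O(\vartheta^gN^{2r+2})$, by the Cauchy-Schwarz inequality.

For (c), condition on the intervening noise. For each inverse branch $\zeta$, the map $y\mapsto y-\zeta(y)$ is uniformly bi-Lipschitz, because $|D\zeta|\le1/\lambda$. The set where $y$ is within $t$ of $\zeta(y)$ thus has volume at most $Ct^d$. Sum over branches using Lemma 1(a) and $\rho\le C$. ∎

## Appendix B: Proof of theorem 1

Assume first that $\tau\le h$, so that $R=h^{r-1}=\tau/(h\sqrt N)$.

### 1. The fitted map

We have $N\delta^d\ge c\Lambda^4$. Apply Lemma 3(a) at times spaced by $g$. For any fixed $c_0>0$, the second half of the orbit misses a given cube of side $c_0\delta$ with probability at most $\exp(-c\Lambda^3)$. Hence, outside an event of probability at most $N^{-r}$, it visits every cube of a grid of that size, and all $|\xi_n|,|\eta_n|$ with $n\ge N/2$ are at most $\Lambda$. Because of the clipping, the exceptional event contributes $O(N^{-r})$ to the error.

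On the remaining event, the Taylor polynomial of $\psi$ at a node has residuals at most $C(\delta^r+\tau\Lambda)\le C\delta^r$. The fitted polynomial does at least as well, so their difference $q$ is $O(\delta^r)$ at the data points. On the cube, polynomials of bounded degree satisfy $\|\nabla q\|_\infty\le C\|q\|_\infty/\delta$. Since $\epsilon\Lambda=o(\delta)$, a small enough $c_0$ gives $\|q\|_\infty\le C\delta^r$, and then $\|D^jq\|_\infty\le C\delta^{r-j}$. The Leibniz rule yields

$$\|S-\psi\|_\infty\le C\delta^r,\qquad\|DS-D\psi\|_\infty\le C\delta^{r-1},\qquad\|DS\|_{C^{r-1}}\le L'.\tag{B1}$$

The whole segment from $\psi$ to $S$ therefore lies in $\mathcal E'$. We now hold such an $S$ fixed and write $\rho=\rho_\psi$.

### 2. Bias

Since $G-\mathcal U_SG=f-\mathcal U_S^gf$, equation (A1) for $S$ gives

$$\int G\,(\rho-\mathcal P_S\rho)=\int f\rho-p_i(S)+O(\vartheta^g).$$

By stationarity,

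$$\mathbb E\,\Phi(Z_0,\dots,Z_k)=p_i(\psi)-\int f\rho+\int G_h(\rho-\mathcal P_S\rho).$$

Combining the two,

$$p_i(S)+\mathbb E\,\Phi(Z_0,\dots,Z_k)-p_i(\psi)=\int G\,(K_h-1)(\rho-\mathcal P_S\rho)+O(\vartheta^g).$$

This is $O(gh^{r-1})$, because $\|G\|_\infty\le g$ and $\rho-\mathcal P_S\rho$ is bounded in $C^{r-1}$.

Now include measurement noise. The mean $\langle\mathcal A\Phi\rangle$ is the integral of

$$M(\mathbf y)=\mathbb E\,\Phi(Z_0+y_0,\dots,Z_k+y_k)$$

against a signed combination of Gaussian laws of variances $l\epsilon^2$. For $0\le j<\nu$ we have $\sum_{l=1}^\nu(-1)^{l-1}\binom\nu l\, l^j=\delta_{j0}$. The combination thus has mass one and vanishing moments of orders $1,\dots,2\nu-1$.

The last three terms of (6) contribute to $M$ functions of the form $\int u(z)\rho(z-y_j)\,dz$ with $\|u\|_\infty\le Cg$. These have $C^{r-1}$ norm $O(g)$. By Taylor's formula they add a bias $O(g\epsilon^{r-1})$, which is $O(gR)$ since $\epsilon\le h$. The contribution of $\Pi_i$ is $C^\infty$ for smooth bins and adds $O(\epsilon^{2\nu})=O(R)$. For sharp bins it is uniformly Lipschitz and adds $O(\epsilon)$.

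### 3. Variance

Put $\mathcal Du(z,z')=u(z')-\mathcal U_Su(z)$. Define $f_k=w_{i_k}$ and $f_j=w_{i_j}\mathcal U_Sf_{j+1}$, so that $f_0=f$. Telescoping gives

$$\Phi=\mathcal DG_h(z_0,z_1)+\sum_{j<k}w_{i_0}(z_0)\cdots w_{i_j}(z_j)\,\mathcal Df_{j+1}(z_j,z_{j+1}).$$

By Jensen's inequality, $\langle(\mathcal A\Phi)^2\rangle$ is bounded by a fixed number of terms $C\,\mathbb E|u(a_1)-u(a_0)|^2$. Here $u$ is $G_h$ or some $f_j$, and

$$a_1=\psi(Z_0)+\sigma\xi+y',\qquad a_0=S(Z_0+y)+\sigma\xi'.$$

The vectors $y,y'$ are Gaussian with variance at most $\nu\epsilon^2$, and all four Gaussian vectors are independent of $Z_0$. By (B1), $|a_1-a_0|$ is bounded by a function of these vectors whose $L^2$ norm is $O(\delta^r)$.

Since $\|\nabla G_h\|_\infty\le Cg/h$, the term with $G_h$ is at most $C(g\delta^r/h)^2$. For smooth bins the $f_j$ are uniformly Lipschitz, so their terms are smaller.

For sharp bins, join $a_0$ to $a_1$ by the path

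$$a_t=\big(S+t(\psi-S)\big)\big(Z_0+(1-t)y\big)+(1-t)\sigma\xi'+t(\sigma\xi+y').$$

Its speed obeys the same bound as $|a_1-a_0|$. Given the Gaussian vectors, $a_t$ has a bounded density by Lemma 1(a). Since $0\le f_j\le1$, Lemma 2 gives

$$\mathbb E|f_j(a_1)-f_j(a_0)|^2\le C\delta^r\|\nabla f_j\|_1\le C\delta^r.$$

The Lipschitz norm of $\mathcal A\Phi$ is at most $C(N^r+g/h)\le N^{r+1}$. Lemma 3(b) and the bias bounds now give, for smooth bins,

$$\mathbb E|\hat p_i-p_i|\le CgR+\frac{Cg^{3/2}\delta^r}{h\sqrt N}\le C\Lambda^{2r+3/2}R.$$

Sharp bins add $C\sqrt{g\delta^r/N}+C\epsilon$.

If $\tau>h$, then $R=N^{-1/2}$ and $\Phi=\Pi_i$ is bounded. Lemma 3(b) gives a fluctuation $O(\sqrt{g/N})$. The bias is $O(\epsilon^{2\nu})=O(1/N)$ for smooth bins and $O(\epsilon+N^{-r})$ for sharp bins, so the same bounds hold.

Finally, $x\log x$ has the concave, increasing modulus of continuity $t(1-\log t)$ on $[0,1]$. By Jensen's inequality, passing from $\hat p$ to $F(\hat p)$ costs at most a factor $C\Lambda$. ∎

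## Appendix C: Proof of theorem 2

We use the method of two fuzzy hypotheses [21], with the maps

$$\psi_t=\psi_*+b+tv,\qquad t=0,1.$$

The fixed ripple $v$ changes the TE. It is hidden by the noise or by the random background $b$. We apply appendix A to a class $\mathcal E(r,L,\lambda)$ containing a neighborhood of $\psi_*$, and constants may now depend on $\psi_*$. Let $\mathcal P_*$ and $\rho_*$ be its *noise-free* operator and density. By (A1), applied for every $r$, $\rho_*$ is $C^\infty$.

In this appendix we redefine $G$ and $h$, and set

$$G=\sum_{j<g}\varphi\circ\psi_*^j,\quad h=\max\big\{(\tau/\sqrt N)^{1/r},\ \tau\Lambda^6\big\},\quad\beta=\frac{\tau\Lambda^{-r-2}}{\sqrt N},\quad s=\frac\beta h.$$

Then

$$N^{-1}\le h\le N^{-c},\qquad R\Lambda^{-r-8}\le s\le N^{-1/2}\Lambda^{-r-8}.\tag{C1}$$

### 1. The ripple

Choose a smooth radial function $\chi$ equal to one on $|\omega|\le1$ and zero on $|\omega|\ge2$. Let $\Gamma_t$ multiply the Fourier mode $\omega\in\mathbb Z^d$ by $\chi(t\omega)$. These operators are uniformly bounded on $L^\infty$. Define the band-pass filter $\Theta=\Gamma_{h/(4L)}-\Gamma_{4Lh}$.

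**Lemma 4.** $\|\Theta G\|_2\ge c/g$.

*Proof.* Write $G=G_-+\Theta G+G_+$ with $G_-=\Gamma_{4Lh}G$. Then $\Gamma_hG_-=G_-$ and $\Gamma_hG_+=0$.

If $|\omega'|\ge2L|\omega|$ or $|\omega'|\le|\omega|/2$, the phase $\omega\cdot\psi_*(z)-\omega'\cdot z$ has gradient at least $c(|\omega|+|\omega'|)$. Repeated integration by parts shows that the corresponding Fourier matrix element of composition with $\psi_*$ decays faster than any power of $|\omega|+|\omega'|$. The Fourier coefficients of $G$ are $O(g)$, so

$$\Gamma_h(G_-\circ\psi_*)=G_-\circ\psi_*+O(h),\qquad\Gamma_h(G_+\circ\psi_*)=O(h).$$

Applying (A1) to the kernel of $\Gamma_h$, and using $\int\varphi\rho_*=0$, gives $\Gamma_h(\varphi\circ\psi_*^g)=O(\vartheta^gh^{-d-1})=O(h)$. Since $\varphi$ is bounded and of bounded variation, $\|\varphi-\Gamma_h\varphi\|_2\le Ch^{1/2}$.

Now apply $\Gamma_h$ to the identity $G-G\circ\psi_*=\varphi-\varphi\circ\psi_*^g$. We obtain

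$$\|\varphi-(G_--G_-\circ\psi_*)\|_2\le C\big(\|\Theta G\|_2+h^{1/2}\big).$$

Sum along $n$ steps of the orbit and take norms in $L^2(\rho_*)$. As $V>0$, for large $n$,

$$c\sqrt n\le Cg+Cn\big(\|\Theta G\|_2+h^{1/2}\big).$$

Taking $n$ to be a large multiple of $g^2$ proves the lemma. ∎

Define

$$q_*=\frac sg\,\Theta^2G,\qquad\Xi=-\nabla(\nabla^2)^{-1}q_*,\qquad v=(\Xi/\rho_*)\circ\psi_*.$$

The multipliers involved are smooth and supported where $|\omega|\asymp1/h$, and $\|G\|_\infty\le Cg$. Hence

$$\|D^jq_*\|_\infty\le C_jsh^{-j},\qquad\|D^jv\|_\infty\le C_j\beta h^{-j},\qquad\int Gq_*\ge csg^{-3}.\tag{C2}$$

In particular $\|v\|_{C^r}\le C\beta h^{-r}\to0$.

### 2. The background

If $N^{-r/d}<\max\{\sigma,\epsilon\}$, take $b=0$ and $\mathcal B=\{0\}$.

Otherwise put $\ell=N^{-1/d}/\Lambda$ and $a=\ell^r/\Lambda$, and fix an integer $m>r+d+2$. Let the components of $b$ be independent centered stationary Gaussian fields with Cameron-Martin norm

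$$\|u\|_{\mathcal H}^2=a^{-2}\ell^{-d}\sum_\omega(1+|\ell\omega|^2)^m|\hat u(\omega)|^2\asymp a^{-2}\ell^{-d}\sum_{j\le m}\ell^{2j}\|D^ju\|_2^2.$$

The variance of $D^jb(z)$ is $O(a^2\ell^{-2j})$ for $j\le\lceil r\rceil+1$. Dudley's entropy bound [22] then gives $\mathbb E\|D^jb\|_\infty\le Ca\ell^{-j}\Lambda^{1/2}$ for $j\le\lceil r\rceil$. Thus the convex set

$$\mathcal B=\big\{b:\ \|D^jb\|_\infty\le\ell^{r-j}\Lambda^{-1/4}\text{ for }0\le j\le\lceil r\rceil\big\}$$

has probability tending to one, and $\|b\|_{C^r}\to0$ uniformly on it. In this case $\tau\asymp N^{-r/d}$, so

$$h/\ell\le N^{-c},\qquad\sqrt N\beta/a\asymp1/\Lambda.\tag{C3}$$

In either case $\psi_0,\psi_1\in\mathcal N$ for all $b\in\mathcal B$.

### 3. Separation of the TE values

**Lemma 5.** *For every $b\in\mathcal B$, $\ T(\psi_1)-T(\psi_0)\ge\Delta:=csg^{-3}$.*

*Proof.* For $0\le t\le1$, let $\mathcal P_t,\rho_t$ belong to $\psi_t$ with noise $\sigma$. Put $\|f\|_h=\|f\|_\infty+h\|\nabla f\|_\infty$. By (C2), (C3) and Lemma 1(c), $\|\psi_t-\psi_*\|_\infty\le C\tau$ and

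$$\|D\psi_t-D\psi_*\|_\infty+h\|D^2\psi_t\|_\infty+h\|\nabla\rho_t\|_\infty\le N^{-c}.$$

Corresponding preimages under $\psi_t+\sigma\xi$ and $\psi_*$ are within $C\tau(1+|\xi|)$ of each other. Comparing the sums over preimages gives

$$\|(\mathcal P_t-\mathcal P_*)f\|_\infty\le C\tau\|\nabla f\|_\infty+N^{-c}\|f\|_\infty\le C\Lambda^{-6}\|f\|_h.\tag{C4}$$

By (A1), $\rho_t-\rho_*=\sum_{j<g}\mathcal P_t^j(\mathcal P_t-\mathcal P_*)\rho_*+O(\vartheta^g)$. The first inequality in (C4) therefore yields

$$\|\rho_t-\rho_*\|_\infty\le N^{-c}.\tag{C5}$$

Differentiating in $t$ and integrating by parts against a test function, we find

$$q:=(\mathcal P_1-\mathcal P_0)\rho_1=-\int_0^1\mathcal P_t\,\mathrm{div}\big(\rho_1(D\psi_t)^{-1}v\big)\,dt.\tag{C6}$$

The same integration by parts gives

$$-\mathcal P_*\,\mathrm{div}\big(\rho_*(D\psi_*)^{-1}v\big)=-\mathrm{div}\,\Xi=q_*.$$

The divergence on the left has $\|\cdot\|_h$ norm $O(s)$. By the bounds above, it differs from the divergence in (C6) by $O(sN^{-c})$ in the supremum norm. Hence (C4) gives $\|q-q_*\|_\infty\le Cs\Lambda^{-6}$.

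Next, $\rho_1-\rho_0=\sum_{j<g}\mathcal P_0^jq+O(\vartheta^g)$, and

$$\mathcal P_0^jq-\mathcal P_*^jq_*=\mathcal P_0^j(q-q_*)+\sum_{l<j}\mathcal P_0^{j-1-l}(\mathcal P_0-\mathcal P_*)\mathcal P_*^lq_*.$$

Lemma 1(c) gives $\|\mathcal P_*^lq_*\|_h\le Cs$. Using (C4) again,

$$\rho_1-\rho_0=\sum_{j<g}\mathcal P_*^jq_*+O(s\Lambda^{-4})$$

uniformly. In particular $\|\rho_1-\rho_0\|_\infty\le Cgs$. With $f_i^{\psi_*}$ taken at zero noise, Lemma 2 gives

$$p_i(\psi_1)-p_i(\psi_0)=\int f_i^{\psi_*}(\rho_1-\rho_0)+O(\tau gs+\beta).$$

The remainder is $O(sN^{-c})$. Both probability vectors are within $N^{-c}$ of $p(\psi_*)$, near which $F$ is smooth. Therefore

$$T(\psi_1)-T(\psi_0)=\int\varphi\,(\rho_1-\rho_0)+O(sN^{-c})=\int Gq_*+O(s\Lambda^{-4}),$$

and (C2) completes the proof. ∎

**Lemma 6.** *There is a nonrandom $T_0$ such that, with probability at least $0.9$, $b\in\mathcal B$ and $|T(\psi_0)-T_0|\le sN^{-c}$.*

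*Proof.* Only the Gaussian case needs an argument. Let $b,b+u\in\mathcal B$ with $\|u\|_{\mathcal H}\le C$. Then $\|u\|_1+\ell\|Du\|_1\le Ca\ell^{d/2}$. On $\mathcal B$, the second derivatives of the maps and the gradients of their densities are $O(1/\ell)$.

Use (C6) with $u$ in place of $v$, and sum over $g$ steps in $L^1$. The two densities differ by at most $Cga\ell^{d/2-1}+C\vartheta^g$ in $L^1$. By Lemma 2, the same bound holds for the two values of $T$. By (C3), it is at most $Cg\Lambda sh/\ell+C\vartheta^g\le sN^{-c}$.

Let $T_0$ be a median of $T(\psi_*+b)$ conditional on $\mathcal B$. The subsets of $\mathcal B$ on which $T\le T_0$ and $T\ge T_0$ each have probability at least $\frac13$. By Borell's inequality [23], enlarging a set of Gaussian measure at least $\frac13$ by an $\mathcal H$-ball of a suitable absolute radius gives measure at least $0.99$. Intersect the two enlargements with $\mathcal B$. ∎

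### 4. Indistinguishability

**Lemma 7.** *Start the orbit from $\rho_*$ and average over $b$. The total variation distance between the laws of the data for $t=0$ and $t=1$ tends to zero.*

*Proof.* Suppose first that $\epsilon\le\max\{\sigma,N^{-r/d}\}$. Reveal to the observer $Z_0$ and the vectors

$$O_n=b(Z_n)+tv(Z_n)+\sigma\xi_n\in\mathbb R^d,\qquad n<N.$$

These determine the orbit, so revealing them can only increase the distance. Let $P_t$ be their joint law.

Each $Z_n$ is determined by earlier observations. By induction, the conditional law of $O_n$ is thus given by Gaussian conditioning as if the points $Z_j$ were fixed. Its covariance does not depend on $t$. Let $\mu_n$ be the difference between the two conditional means, divided by the conditional standard deviation. Cholesky factorization gives

$$J:=\sum_n|\mu_n|^2=\mathbf v^{\mathsf T}(\Sigma+\sigma^2I)^{-1}\mathbf v,$$

where $\mathbf v=(v(Z_n))_n$ and $\Sigma$ is the prior covariance of $b$ at the points $Z_n$. The matrix is invertible: either $\sigma>0$, or $b$ has a strictly positive spectrum and the points are almost surely distinct.

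It suffices to show that $J\to0$ in $P_0$-probability. To see this, fix $x>0$. Let $P'$ follow the conditional laws of $P_1$ until the running sum of $|\mu_n|^2$ would exceed $x$, and those of $P_0$ afterwards. The relative entropy of $P_0$ with respect to $P'$ is at most $x/2$, and $P'=P_1$ on $\{J\le x\}$. Pinsker's inequality bounds the distance between $P_0$ and $P_1$ by $P_0(J>x)+\sqrt x$.

*Dynamical noise dominates.* Here $b=0$ and $\tau\le3\sigma$, so $J\le CN\beta^2/\sigma^2\to0$.

*The term $N^{-r/d}$ dominates.* Here $J\le\mathbf v^{\mathsf T}\Sigma^{-1}\mathbf v$, which is the smallest squared $\mathcal H$-norm of a function agreeing with $v$ at the points $Z_n$. We construct such a function.

Let $I_n=\{j\ne n:|Z_j-Z_n|<\ell\}$. In local coordinates put

$$u_n(z)=\chi\Big(\frac{5(z-Z_n)}\ell\Big)\prod_{j\in I_n}\frac{(z-Z_j)\cdot(Z_n-Z_j)}{|Z_n-Z_j|^2}.$$

Then $u_n(Z_j)=\delta_{nj}$, so $\sum_nv(Z_n)u_n$ interpolates $v$. For $l\le m$,

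$$\ell^l\|D^lu_n\|_\infty\le C(1+|I_n|)^m\prod_{j\in I_n}\frac{2\ell}{|Z_n-Z_j|}.$$

At most $1+|I_n|$ supports meet at any point of the support of $u_n$. Since $(1+|I_n|)^{2m+1}\le C2^{|I_n|}$, the Cauchy-Schwarz inequality gives

$$J\le C\frac{\beta^2}{a^2}\sum_n\prod_{j\in I_n}\frac{8\ell^2}{|Z_n-Z_j|^2}.\tag{C7}$$

Fix $b\in\mathcal B$. The law of the orbit is at most $C$ times the stationary law, so the upper bounds of Lemma 3 apply. In particular, $l$ states at times separated by at least $g$ fall into prescribed cubes of side $N^{-2}$ with probability at most $(CN^{-2d})^l$.

Discard the following two events.

- Two states fewer than $g$ steps apart are within distance $2\ell$. By Lemma 3(c), this has probability $O(Ng\ell^d)=O(1/\Lambda)$.
- Two states at least $g$ steps apart are within distance $N^{-2}$. This has probability $O(N^{2-2d})$.

Let $\Omega(z)=8\ell^2/\max\{|z|,N^{-2}\}^2$ for $|z|<\ell$, and zero otherwise. Outside the discarded events, the product in (C7) is at most $\prod_{j\ne n}(1+\Omega(Z_j-Z_n))$. In each nonzero term of its expansion, the states involved are within $2\ell$ of each other, so their times are separated by at least $g$.

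Since $d\ge2$, the integral of $\Omega$ is $O(\ell^d\Lambda)$. This remains true after taking its supremum over displacements of size $O(N^{-2})$. Summing over cubes, the expectation of the product outside the discarded events is at most

$$C\sum_{l\ge0}\frac{(CN\ell^d\Lambda)^l}{l!}\le C,$$

because $N\ell^d\Lambda=\Lambda^{1-d}$. By (C7) and (C3), $J=O(\Lambda^{-2})$ in probability.

*Measurement noise dominates.* It remains to treat $\epsilon>\max\{\sigma,N^{-r/d}\}$. Here $b=0$ and $\tau\le3\epsilon$. Condition on the dynamical noise, and let $\rho_{t,n}$ be the density of $Z_n$. By Lemma 1, these densities are bounded above and below, and the $\rho_{0,n}$ are uniformly Lipschitz. Comparing preimages, the two one-step operators differ by $O(s)$ on $\rho_{0,n}$. Telescoping over the last $\min\{n,g\}$ steps and using Lemma 1(b) gives $\|\rho_{1,n}-\rho_{0,n}\|_\infty\le Cgs$.

Lift both maps to $\mathbb R^d$. They have the same integer linear part $B$. Encode an orbit by $Z_N\in[0,1)^d$ and labels $l_n$, taken from fixed representatives of $\mathbb Z^d/B\mathbb Z^d$, through

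$$Z_n=\psi_t^{-1}(Z_{n+1}-\sigma\xi_n+l_n).$$

The inverse maps contract, so the two orbits with a given code stay within $C\beta$ of each other.

Given the later part of the code, the label $l_n$ has probability

$$\frac{\rho_{t,n}(Z_n)}{|\det D\psi_t(Z_n)|\,\rho_{t,n+1}(Z_{n+1})}.$$

Its values for $t=0$ and $t=1$ have ratio $1+O(gs)$, and so do the two densities of $Z_N$. Relative entropy is bounded by the $\chi^2$ divergence, so the chain rule bounds the relative entropy of the codes by $CNg^2s^2$. Given the code, the observations are Gaussian and contribute at most $CN\beta^2/\epsilon^2$. Both quantities tend to zero. ∎

### 5. Conclusion of the proof

Suppose that some estimator satisfied $P_\psi(|\tilde T-T(\psi)|\ge\Delta/3)<\frac14$ for all $\psi\in\mathcal N$. By (C5), starting from $\rho_*$ instead of $\rho_t$ changes probabilities by $o(1)$, uniformly for $b\in\mathcal B$.

Decide that $t=1$ when $\tilde T>T_0+\Delta/2$. By Lemmas 5 and 6, each of the two error probabilities is at most $0.35+o(1)$. By Lemma 7, their sum is at least $1-o(1)$, which is a contradiction. Finally, (C1) gives $\Delta/3\ge cR\Lambda^{-r-11}\ge R\Lambda^{-r-12}$. ∎
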